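\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\AVF}{\operatorname{AVF}_\omega}
\newcommand{\IVF}{\operatorname{IVF}_\omega}
\newcommand{\LieAO}{\operatorname{Lie}_{\rm alg}^\omega}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
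\title[Surfaces with the Algebraic Volume Density Property]
{Classification of Affine Surfaces with the Algebraic Volume Density Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth affine surface with an algebraic volume form $\omega$.
We prove that the Lie algebra generated by the complete algebraic vector
fields of $\omega$-divergence zero is either commutative or contains all
algebraic vector fields of $\omega$-divergence zero. We also find all
surfaces for which the second alternative, the algebraic volume density
property, holds. They are the Danielewski surfaces, certain partial
compactifications of the torus, and two families of cubic surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Anders\'en \cite{A} and Anders\'en and Lempert \cite{AL} showed that on
$\C^n$, $n\ge2$, complete vector fields generate a dense Lie algebra, both
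among volume-preserving fields and among all fields. Varolin \cite{V} made
these facts into the definitions of the volume density property (VDP) and the
density property of a Stein manifold. Either property allows one to
approximate local flows by global automorphisms; the applications are surveyed
in \cite{FK}. On affine varieties VDP is usually obtained from its algebraic
version.

\begin{definition}
Let $X$ be a smooth affine variety over $\C$ with an algebraic volume form
$\omega$. Denote by $\AVF(X)$ the space of algebraic vector fields of
$\omega$-divergence zero, by $\IVF(X)$ the set of complete ones among them,
and by $\LieAO(X)$ the Lie algebra generated by $\IVF(X)$. The algebraic
volume density property (AVDP) is the equality $\LieAO(X)=\AVF(X)$.
\end{definition}

Kaliman and Kutzschebauch proved that AVDP implies VDP \cite{KK1}. In
\cite{KK2} they gave a sufficient condition for AVDP and applied it to
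homogeneous spaces. The underlying problem is to decide which varieties have
AVDP. For surfaces, positive results have been obtained one family at a time:
the plane \cite{A}, the torus \cite{V}, Danielewski surfaces
\cite{KK1,KL}, the surfaces $p(x)+q(y)+xyz=1$ (\cite{KK2}, but see Example
\ref{ex.pq}), the surfaces $x^2y=z^2-b+ax$ \cite{L}, and cubics of Markov type
\cite{An}. The closest general result is due to Kaliman, Kutzschebauch and
Leuenberger \cite{KKL}. They described the boundary graphs of the affine
surfaces on which complete algebraic fields have an open orbit with finite
complement, and proposed this class as the place to look for density
properties.

In this paper we solve the problem in dimension 2. The answer consists of
the following surfaces.

\begin{definition}\label{types}
Let $S$ be a smooth irreducible affine surface with an algebraic volume form
$\omega$. We say that $(S,\omega)$ is of type I, II, III or IV if, up to
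isomorphism and a constant factor in $\omega$, it is as follows.
\begin{itemize}
\item[I.] $S=\{xy=p(t)\}\subset\C^3$, where $p\neq0$ has no multiple roots.
\item[II.] There are $x,y\in\C[S]$ that map $\{xy\ne0\}$ isomorphically onto
$(\C^*)^2$, and $\omega=\frac{\dd x}x\wedge\frac{\dd y}y$.
\item[III.] $S=\{x^2-ty^2+by+P(t)=0\}\subset\C^3$ with $\deg P\le3$.
\item[IV.] $S=\{x^2+txy+y^2+ax+by+P(t)=0\}\subset\C^3$ with $\deg P\le2$.
\end{itemize}
Here $p,P\in\C[t]$ and $a,b\in\C$. In types I, III and IV the form $\omega$
is the Poincar\'e residue form.
\end{definition}

Our main result (Theorem \ref{main}) is that {\em a surface has AVDP if and
only if it is of one of these four types, and that this happens as soon as two
fields in $\IVF(S)$ are linearly independent at one point.} In particular,
$\LieAO(S)$ is either commutative or equal to $\AVF(S)$. The theorem concerns
algebraic fields. It gives VDP for all the listed surfaces, but we do not
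decide whether transcendental fields can give VDP for other affine surfaces.

The proof has two parts. The first is a new criterion for AVDP. From
\cite{KK2} we take the idea of looking for a module of differential forms.
For a surface the module of \cite{KK2} consists of Hamiltonian functions and
comes from semi-compatible pairs of fields, which are scarce in dimension 2.
We regard a Hamiltonian $f$ as the 2-form $f\omega$ and look for a module of
primitives of such forms. No semi-compatibility is needed for this. The second
part is a study of $\C^*$-fibrations. A second complete field forces $\omega$
to have poles at infinity, and an inequality for the orders of these poles
determines the surface.

Section \ref{prel} collects the known results that we use, and Section
\ref{crit} contains the criterion. Section \ref{fib} treats
$\C^*$-fibrations. In Section \ref{check} we verify the criterion for the four
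types. The main theorem is proved in Section \ref{mainsec}, and Section
\ref{examples} gives examples.

\section{Preliminaries}\label{prel}

\begin{notation}\label{not}
Throughout, $S$ is a {\bf smooth irreducible affine surface over $\C$} with an
algebraic volume form $\omega$, and $\cO=\C[S]$. The Poisson bracket is defined
by $\{f,g\}\,\omega=\dd f\wedge\dd g$, and $\xi_f=\{f,\cdot\}$ is the
Hamiltonian field of $f$. We call $f\in\cO$ {\em complete} if $\xi_f$ is
complete, and we write $\cF$ for the set of complete functions.

The map $\xi\mapsto\iota_\xi\omega$ identifies $\AVF(S)$ with the closed
algebraic 1-forms, and Hamiltonian fields with the exact ones. For
$\xi\in\AVF(S)$ one has $[\xi,\xi_f]=\xi_{\xi(f)}$. If $\xi\in\IVF(S)$ and
$h\in\Ker\xi$, then $h\xi\in\IVF(S)$. In particular a polynomial in a complete
function is complete.

By \cite{Gro} the groups $H^i(S,\C)$ are computed by algebraic forms. If $S$ is
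rational, then $H^1(S,\C)$ is spanned by the forms $\dd u/u$ with $u\in\cO^*$.
Indeed, for a smooth completion $\bar S$ with normal crossing boundary,
$H^1(S,\Z)$ is the group of boundary divisors whose class in
$H^2(\bar S,\Z)=\operatorname{Pic}\bar S$ is zero.
\end{notation}

\begin{lemma}\label{complete}
Let $f\in\cO$ be nonconstant.

{\rm (1)} The function $f$ is complete if and only if for every component $G$
of a general fiber of $f$ the pair $(G,\xi_f)$ is isomorphic to
$(\C,\partial/\partial w)$ or to $(\C^*,cw\,\partial/\partial w)$ with
$c\in\C^*$.

{\rm (2)} If $f$ is complete and $\{f,h\}=0$, then $h$ is complete.
\end{lemma}

\begin{proof}
Suppose that a field on $S$ is complete on the complement of a curve $Z$. Its
flow is holomorphic on $\C\times(S\setminus Z)$ and near $\{0\}\times S$. Since
$S$ is affine, the Hartogs theorem extends the flow to $\C\times S$. So
completeness can be tested off a curve.

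The pairs in (1) are the only smooth affine curves with a complete nowhere
vanishing field, which gives (1). In (2) the function $h$ is algebraic over
$\C(f)$, so $\xi_h$ is a constant multiple of $\xi_f$ on each $G$.
\end{proof}

\begin{example}\label{quadratic}
Let $S=\{F(x,y,t)=0\}\subset\C^3$ carry the residue form. Then
$$\{x,y\}=F_t,\qquad\{y,t\}=F_x,\qquad\{t,x\}=F_y.$$
If $F$ has total degree at most 2 in two of the coordinates, then the third
coordinate is complete, because its Hamiltonian field is affine linear on
each of its level planes.
\end{example}

We need two classification results. The first one rests on the work of
Guillot and Rebelo \cite{GR}.

\begin{proposition}[{\cite[Theorem 1.5]{KKL}}]\label{kkl}
Suppose that two complete algebraic fields on $S$ are linearly independent at
some point. Then $S$ is rational. Moreover, for every complete algebraic field
$\xi$ there is $f\in\cO$ with general fiber $\C$ or $\C^*$ such that $f$ sends
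$\xi$ to a complete (possibly zero) field on $\C$.
\end{proposition}

\begin{proposition}[{\cite{BML}, \cite[Section 3]{D}}]\label{bml}
Suppose that only constants are annihilated by all locally nilpotent
derivations of $\cO$. Then $S$, having trivial canonical bundle, is isomorphic
to a surface $xy=p(t)$ with nonconstant $p$.
\end{proposition}

\section{The criterion}\label{crit}

\begin{notation}
Put $\g=\{h\in\cO\mid\xi_h\in\LieAO(S)\}$. This is a Lie algebra which contains
$\cF$ and is preserved by every field in $\LieAO(S)$. For nonconstant
$f\in\cF$ let $A_f$ be the commutative subalgebra of $\cO$ generated by
$\Ker\xi_f$ and $\xi_f(\g)$.
\end{notation}

The next lemma allows us to multiply elements of a Lie algebra.

\begin{lemma}\label{multiply}
One has $\xi_f(A_f)\subset\g$.
\end{lemma}

\begin{proof}
Let $u\in\Ker\xi_f$ and $h_0,\dots,h_r\in\g$, and consider the differential
operator $D=\xi_{h_1}\circ\dots\circ\xi_{h_r}$. Its $r$-fold commutator with
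multiplication by $f$ is the operator of order zero
$$\sum_{i=0}^r(-1)^i\binom ri f^i\circ D\circ f^{r-i}
=r!\prod_{j=1}^r\{h_j,f\}.$$
Compose this with $u\xi_f$ on the left and with $\xi_f$ on the right, and apply
the result to $h_0$. Since $\xi_f$ commutes with multiplication by $f$ and by
$u$, we get
$$\sum_{i=0}^r(-1)^i\binom ri(uf^i\xi_f)\circ D\circ(f^{r-i}\xi_f)(h_0)
=(-1)^rr!\;\xi_f\Big(u\prod_{j=0}^r\{f,h_j\}\Big).$$
All fields on the left lie in $\LieAO(S)$, so the left side lies in $\g$. The
products on the right, together with $\Ker\xi_f$, span $A_f$.
\end{proof}

Consider the following condition.

\medskip
\noindent(A)\quad The commutative algebra $\cO$ is generated by the complete
functions and the brackets $\{f,g\}$ with $f,g\in\cF$.

\begin{lemma}\label{ideal}
Under Condition {\rm(A)} every $A_f$ contains a nonzero ideal $I_f$ of $\cO$.
\end{lemma}

\begin{proof}
Choose finitely many generators of $\cO$ as in (A). For each generator $h$ we
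shall find $c_h\ne0$ with $c_h\C[h]\subset A_f$. The product of the $c_h$ then
generates the required ideal. If $\{f,h\}=0$ we take $c_h=1$, so assume that
$\{f,h\}\ne0$.

There is $c\ne0$ with $c\,\C[h]\subset\g$. For complete $h$ take $c=1$.
Otherwise $h=\{g,g'\}\in A_g$ with $g,g'\in\cF$. Then $c=\{g,h\}$ is nonzero by
Lemma \ref{complete}(2), and $(n+1)ch^n=\xi_g(h^{n+1})\in\g$ by Lemma
\ref{multiply}.

Put $\alpha=c\{f,h\}\neq0$ and $\beta=h\{f,c\}$. For every $n\ge0$ the algebra
$A_f$ contains
$$e_n=\{f,ch^n\}=h^{n-1}(n\alpha+\beta).$$
Since $e_{n+1}e_1-e_{n+2}e_0=(n+1)\alpha^2h^n$, we can take $c_h=\alpha^2$.
\end{proof}

\begin{proposition}\label{exact}
Under Condition {\rm(A)} the space $\g\omega$ contains all exact algebraic
$2$-forms.
\end{proposition}

\begin{proof}
Let $\Omega$ be the module of algebraic 1-forms on $S$. Consider the submodule
$$N=\{\lambda\in\Omega\mid\dd(u\lambda)\in\g\omega\text{ for all }u\in\cO\}.$$
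Since $\dd(u\,\dd f)=-\xi_f(u)\omega$, Lemmas \ref{multiply} and \ref{ideal}
give $I_f\,\dd f\subset N$ for every nonconstant $f\in\cF$. By (A) there are two
algebraically independent complete functions. Hence the annihilator $J$ of
$\Omega/N$ is a nonzero ideal.

Let $L$ be the Lie derivative along $\xi_h$, where $h\in\g$. It preserves
$\g\omega$, and
$$\dd(uL\lambda)=L\,\dd(u\lambda)-\dd\big((Lu)\lambda\big).$$
So $L$ preserves $N$, and therefore $J$. By (A) the algebra $\cO$ is generated
by $\g$, so the fields $\xi_h$ span every tangent space. If $J$ had a zero, one
of these fields would lower the minimal order of vanishing of elements of $J$
at that point, which is impossible. Thus $J=\cO$ and $N=\Omega$.
\end{proof}

\begin{theorem}\label{criterion}
Suppose that $(S,\omega)$ satisfies Condition {\rm(A)} and the following
condition.

\medskip
\noindent{\rm(B)}\quad The classes of $f\omega$ with $f\in\cF$ span
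$H^2(S,\C)$, and the classes of $\iota_\xi\omega$ with $\xi\in\IVF(S)$ span
$H^1(S,\C)$.
\medskip

\noindent Then $S$ has AVDP.
\end{theorem}

\begin{proof}
Proposition \ref{exact} and the first half of (B) give $\g=\cO$. So
$\LieAO(S)$ contains all Hamiltonian fields. By the second half of (B) it
equals $\AVF(S)$.
\end{proof}

\begin{remark}\label{units}
If $S$ is rational and every $u\in\cO^*$ is complete, then the second half of
(B) holds. Indeed, the complete field $-u^{-1}\xi_u$ corresponds to $\dd u/u$.
\end{remark}

\section{Complete functions with fibers $\C^*$}\label{fib}

\begin{notation}\label{not.fib}
In this section $f$ is a complete function whose general fibers have components
isomorphic to $\C^*$. Let $K=\C(S)$, let $k$ be the algebraic closure of
$\C(f)$ in $K$, and let $\bar C$ be the smooth projective curve with function
field $k$. The integral closure of $\C[f]$ in $k$ lies in $\cO$. Hence we have a
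morphism $\pi:S\to\bar C$, and its image $C$ is a proper open subset.

By Tsen's theorem the generic fiber of $\pi$ is the complement in $\PP^1_k$
either of two rational points or of one point of degree 2. In the first case
$\pi$ is called {\em untwisted}, and we put $\tilde k=k$. In the second case
$\pi$ is {\em twisted}, $\tilde k$ is the residue field of the missing point,
and $\sigma$ is the nontrivial automorphism of $\tilde k/k$. Let $\tilde C$ be
the smooth projective curve with function field $\tilde k$.

Over $\tilde k$ the generic fiber has coordinate ring $\tilde k[w,w^{-1}]$. Put
$\tilde K=\tilde k(w)$. Lemma \ref{complete} gives
$$\omega=\eta\wedge\frac{\dd w}w,$$
where $\eta$ is a rational 1-form on $\tilde C$. In the twisted case
$\sigma(w)\in k^*w^{-1}$, and hence $\sigma^*\eta=-\eta$.

A {\em valuation} will mean the order of vanishing along an irreducible curve
on some smooth birational model. For a valuation $v$ of $K$ or $\tilde K$ put
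$A(v)=1+\ord_v\omega$. Curves in $S$ have $A=1$. If $\tilde v$ extends $v$ to a
finite field extension with ramification index $r$, then $A(\tilde v)=rA(v)$.
The same rule holds for any rational 2-form in place of $\omega$.

Let $c\in\tilde C$ have a local parameter $\tau\in\tilde k$, and let $v$ be a
valuation of $\tilde K$ over $c$, that is, $m(v):=v(\tau)>0$. Put
$$e(c)=1+\ord_c\eta,\qquad
A_0(v)=1+\ord_v\Big(\frac{\dd\tau}\tau\wedge\frac{\dd w}w\Big).$$
A product of two logarithmic differentials has at most simple poles. Hence
\begin{equation}\label{disc}
A(v)=e(c)\,m(v)+A_0(v),\qquad A_0(v)\ge0.
\end{equation}
\end{notation}

\begin{lemma}\label{ineq}
Let $v$ be as above, and let $g=\sum_{i=p}^qr_iw^i\neq0$ with $r_i\in\tilde k$.
Then
$$v(g)\le\min_iv(r_iw^i)+(q-p)A_0(v).$$
In particular, if $A_0(v)=0$ then $v$ is {\em monomial}, that is,
$v(g)=\min_iv(r_iw^i)$ for all $g$.
\end{lemma}

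\begin{proof}
Pass to a finite extension of $\tilde k$ over which $g$ splits, and extend $v$.
Both sides are multiplied by the ramification index. By the Gauss lemma the
minimum on the right is additive under products, so it suffices to treat
$g=w-b$ with $b$ algebraic over $k$. The case $v(b)\ne v(w)$ is clear. In
general $\dd\tau\wedge\dd b=0$, so
$$\frac{\dd\tau}\tau\wedge\frac{\dd w}w
=\frac{w-b}w\cdot\frac{\dd\tau}\tau\wedge\frac{\dd(w-b)}{w-b}.$$
Thus $A_0(v)\ge v(w-b)-v(w)$, which settles the case $v(b)=v(w)$.
\end{proof}

\begin{lemma}\label{untwisted}
Let $\pi$ be untwisted and $k=\C(t)$. Let $C_0\subset C$ be a nonempty open set
on which $t$ is regular and $\eta$ has no zeros or poles. After multiplying $w$
by an element of $k^*$ one has
$$\pi^{-1}(C_0)=\{(t,w,w')\in C_0\times\C^2\mid ww'=p(t)\},$$
where the roots of $p$ are simple and lie in $C_0$. No multiplication is needed
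if, in every fiber over $C_0$, the least order of $w$ along a component is zero.
\end{lemma}

\begin{proof}
By \eqref{disc} each component of the fiber over $c\in C_0$ has $m=1$ and
$A_0=0$, so its valuation is monomial. Let $J_c$ be the set of orders of $w$
along these components. Then $J_c=\{0\}$ for almost all $c$, and we can arrange
that $\min J_c=0$ for all $c\in C_0$. Put $p=\prod_c(t-c)^{\max J_c}$.

A Laurent polynomial $\sum r_iw^i$ is regular on $\pi^{-1}(C_0)$ exactly when
$\ord_cr_i+ij\ge0$ for all $i$, all $c\in C_0$ and all $j\in J_c$. These
functions form the ring $\C[C_0][w,p/w]$. The roots of $p$ are simple because
$S$ is smooth.
\end{proof}

We now bring in a second complete function.

\begin{lemma}\label{second}
Let $g\in\cF$ satisfy $\{f,g\}\ne0$, and let $c\in\tilde C$ lie over
$\bar C\setminus C$. Then there is a valuation $v$ of $\tilde K$ over $c$ with
$v(g)=0$ and $A(v)\le0$.
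\end{lemma}

\begin{proof}
Take a smooth completion of $S$ on which $\pi$ and $g$ extend to morphisms. The
closure of a component $G$ of a general fiber of $g$ is mapped by $\pi$ onto
$\bar C$. Hence $g$ is nonconstant on some component $E$ of the fiber of $\pi$
over the image of $c$. This curve $E$ is disjoint from $S$.

Write $\omega=\dd g\wedge\theta$. The restriction of $\theta$ to $G$ is dual to
$\xi_g$, so by Lemma \ref{complete} it has a pole at every puncture of $G$. Thus
$\omega$ has a pole along $E$. Any extension of $\ord_E$ lying over $c$ has the
required properties.
\end{proof}

\begin{proposition}\label{base}
Suppose that $\{f,g\}\ne0$ for some $g\in\cF$. If $\pi$ is untwisted, then
$(S,\omega)$ is of type {\rm I} or {\rm II}. If $\pi$ is twisted, then
$\tilde k=\C(s)$, the curve $C$ is the affine line with a coordinate $t$, and up
to a constant factor in $\eta$ one of the following holds:
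\begin{align*}
&\text{\rm(a)}\quad\sigma(s)=-s,&&t=s^2,&&\eta=\dd s;\\
&\text{\rm(m)}\quad\sigma(s)=s^{-1},&&t=s+s^{-1},&&\eta=\dd s/s.
\end{align*}
\end{proposition}

\begin{proof}
Let $c\in\tilde C$. If $c$ lies over $\bar C\setminus C$, then $e(c)\le0$ by
Lemma \ref{second} and \eqref{disc}. If $c$ lies over $C$, extend the valuation
of a component of the corresponding fiber of $\pi$ to a valuation over $c$. Then
\eqref{disc} gives $e(c)\le r$, where $r\le2$ is the ramification index. The
value $r=2$ occurs only if $\sigma$ fixes $c$, and then $e(c)$ is odd because
$\sigma^*\eta=-\eta$. So $e(c)\le1$ in all cases.

Thus $\eta$ has no zeros, and it has a pole at every point over the nonempty
set $\bar C\setminus C$. Hence $\tilde C=\PP^1$, and in a suitable coordinate
$\eta$ is a constant multiple of $\dd s$ or $\dd s/s$.

Let $\pi$ be twisted. An involution changing the sign of $\eta$ can be put in
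the form (a) or (m). The poles of $\eta$ form a single $\sigma$-orbit, so $C$ is
the complement of its image.

Let $\pi$ be untwisted, and write $t=s$. If $\eta=\dd t$, then $C=\C$ and Lemma
\ref{untwisted} gives type I. If $\eta=\dd t/t$, then after possibly inverting
$t$ we have $\C^*\subset C\subset\C$. Apply Lemma \ref{untwisted} with
$C_0=\C^*$. For large $n$ the functions $t$ and $t^nw$ are regular on $S$, and
they show that $(S,\omega)$ is of type II.
\end{proof}

\begin{notation}
Let $R=\C[s]$ in case (a) and $R=\C[s,s^{-1}]$ in case (m). This is a principal
ideal domain, and both $(1,s)$ and $(1,\sigma(s))$ are bases of $R$ over
$\C[t]$. Put $\delta=s-\sigma(s)$. Then $\eta=\dd t/\delta$, and $\delta^2$
equals $4t$ or $t^2-4$. The norm form
$$Q(x,y)=(x+sy)(x+\sigma(s)y)$$
equals $x^2-ty^2$ in case (a) and $x^2+txy+y^2$ in case (m).
\end{notation}

\begin{proposition}\label{conic}
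In cases {\rm(a)} and {\rm(m)} the surface $S$ is isomorphic over the $t$-line
to a hypersurface
\begin{equation}\label{hyp}
Q(x,y)+ax+by+P(t)=0,
\end{equation}
where $a,b\in\C$, $P\in\C[t]$, and $a=0$ in case {\rm(a)}.
\end{proposition}

\begin{proof}
Normalize $w$ to take the value 1 at a $k$-rational point of the generic fiber.
Then $\sigma(w)=w^{-1}$. We first describe $S$ near each fiber.

Where $\delta\ne0$ the ring $R$ is \'etale over $\C[t]$. After base change to the
local ring of $R$ at such a point, the proof of Lemma \ref{untwisted} presents
$S$ by the equation $uu'=1$ or $uu'=\tau$, where $u\in\tilde kw$ and
$u'\in\tilde kw^{-1}$.

Now let $c$ be a zero of $\delta$. Denote by $\tilde\Lambda$ the local ring of
$R$ at $c$, and put $\Lambda=\tilde\Lambda^\sigma$. These rings have local
parameters $\delta$ and $\delta^2$. Let $v$ extend the valuation of a component
of the corresponding fiber, with ramification index $r$. By \eqref{disc},
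$$m(v)+A_0(v)=r.$$
If $r=1$, then $v$ is monomial and $v(\delta)=1$. If $r=2$, then $\sigma$
preserves $v$ and acts trivially on its residue field. So $v(w)=0$ and $w$ has
residue $\pm1$. Lemma \ref{ineq} then forces $v(\delta)=v(w\mp1)=A_0(v)=1$. The
same lemma, with $w\mp1$ in place of $w$, shows that $v$ is the order of
vanishing at the point $(\delta,w)=(0,\pm1)$. Call this valuation $v_\pm$.

We claim that $r=1$ does not occur. Otherwise let $j\ge0$ be the largest value
of $v(w)$ among the monomial valuations that occur. By symmetry $-j$ is the
smallest value. The ring $B=\tilde\Lambda[\delta^jw,\delta^jw^{-1}]$ consists of
the Laurent polynomials on which these extreme valuations are nonnegative. The
intermediate monomial valuations and $v_\pm$ are also nonnegative on $B$.
Therefore $\cO\otimes_{\C[t]}\Lambda=B^\sigma$. The ring $B$ is normal and has
the presentation $uu'=\delta^{2j}$. The involution $\sigma$ sends $\delta$ to
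$-\delta$ and $u$ to $(-1)^ju'$, so its fixed set is finite and nonempty. By the
purity of the branch locus $B^\sigma$ is not regular, a contradiction.

So the fiber consists of $v_+$, of $v_-$, or of both. If both occur, then
$\cO\otimes\Lambda=\Lambda[x,y]$ with
$$x=\frac{w+w^{-1}}2,\qquad y=\frac{w-w^{-1}}{2\delta},\qquad
x^2-\delta^2y^2=1.$$
If only $v_+$ occurs, the same holds with
$$x=\frac{w-w^{-1}}\delta,\qquad y=\frac{w+w^{-1}-2}{\delta^2},\qquad
x^2-\delta^2y^2=4y,$$
and for $v_-$ one replaces $w$ by $-w$. Indeed, these rings are regular and
have the correct generic fiber, and the components of their special fibers are
the centers of the indicated valuations.

Let $V=\cO\cap(\tilde kw^{-1}+\tilde k+\tilde kw)$. The local models show that
$V$ is a locally free $\C[t]$-module of rank 3, that $\C[t]\cdot1$ is a direct
summand, and that $V$ generates $\cO$ over $\C[t]$. Choose a basis $1,x,y$ of
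$V$. It presents $S$ by one equation, of degree 2 in $(x,y)$. Locally this
equation differs from the model by a unit and an affine change of variables.
So its quadratic part $Q_1$ has discriminant $\delta^2$, up to a constant
factor.

In particular $Q_1$ is primitive and splits over $\tilde k$. The
$\sigma$-invariant units of $R$ are constant, so the Gauss lemma gives
$Q_1=\ell\,\sigma(\ell)$ with $\ell=\alpha x+\beta y$ and $\alpha,\beta\in R$.
Its discriminant is $(\alpha\sigma(\beta)-\beta\sigma(\alpha))^2$. Hence
$(\alpha,\beta)$ is a basis of $R$ over $\C[t]$, and a linear change of
variables makes $Q_1=Q$. Finally, translating $x$ and $y$ by polynomials in $t$
changes the linear part by an arbitrary $\C[t]$-combination of $Q_x$ and $Q_y$.
This reduces the linear part to the stated form.
\end{proof}

\begin{notation}\label{leading}
Let $S$ be any smooth surface \eqref{hyp}, with the residue form. By Example
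\ref{quadratic} the function $t$ is complete. The center $(x_0,y_0)$ of the
generic fiber has coordinates that are $O(1/t)$ as $t\to\infty$. From now on
we take
$$w=\big((x-x_0)+s(y-y_0)\big)/\delta.$$
Then $\omega=\pm\frac{\dd t}\delta\wedge\frac{\dd w}w$ and
\begin{equation}\label{norm}
\begin{gathered}
y=y_0+w+\sigma(w),\qquad x=x_0-\sigma(s)w-s\sigma(w),\\
w\,\sigma(w)=\big(P(t)+O(1/t)\big)/\delta^2.
\end{gathered}
\end{equation}
So $t$ is a twisted fibration, and $S$ is rational. A unit of $\cO$ is a
$\sigma$-invariant element of the form $rw^i$ with $r\in\tilde k$. It is
therefore a function of $t$, and hence constant. In particular the volume form
is unique up to a constant factor.

The monomials $y^i$ and $xy^i$ form a basis of $\cO$ over $\C[t]$. Let $\cO_n$ be
the span of those of degree at most $n$. Let $n\ge1$, and let $g\in\cO_n$ have
the part $(p_0y+p_1x)y^{n-1}$ in degree $n$. By \eqref{norm},
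$$g=\sum_{|i|\le n}r_iw^i,\qquad r_n=p_0-\sigma(s)p_1,\qquad
r_{-n}w^{-n}=\sigma(r_nw^n).$$
Thus the {\em leading term} $r_nw^n$ identifies $\cO_n/\cO_{n-1}$ with $Rw^n$.
\end{notation}

\begin{proposition}\label{bound}
Suppose that a smooth surface \eqref{hyp} has a complete function
$g\notin\C[t]$. Then $\deg P\le3$ in case {\rm(a)}, and $\deg P\le2$ in case
{\rm(m)}.
\end{proposition}

\begin{proof}
We may assume that $d=\deg P\ge3$. Let $g\in\cO_n\setminus\cO_{n-1}$, where
$n\ge1$. Then $r_nr_{-n}=r_n\sigma(r_n)\,(w\sigma(w))^n$, and $r_n\sigma(r_n)$
is a nonzero polynomial in $t$. By \eqref{norm}, the rational function
$r_nr_{-n}$ of $t$ has a pole at $t=\infty$ of order at least $n(d-1)$ in case
(a) and at least $n(d-2)$ in case (m).

Let $v$ be a valuation over $s=\infty$ given by Lemma \ref{second}. Apply Lemma
\ref{ineq} with the term $i=n$ and with the term $i=-n$, and add:
$$0=2v(g)\le v(r_nr_{-n})+4nA_0(v).$$
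In case (m) we have $e(\infty)=0$, so $A_0(v)=0$ by \eqref{disc}. The right side
is then negative, a contradiction. In case (a) we have $e(\infty)=-1$, so
$A_0(v)\le m(v)$, while $v(t)=-2m(v)$. This gives $0\le-2(d-1)+4$, that is,
$d\le3$.
\end{proof}

\section{Conditions (A) and (B) for the four types}\label{check}

All four types are rational, so Remark \ref{units} applies to them once their
units are known to be complete. Note also that $\{g,h\}\omega$ is exact for all
$g,h\in\cO$.

\begin{proposition}\label{typeI}
Surfaces of type {\rm I} satisfy Conditions {\rm(A)} and {\rm(B)}.
\end{proposition}

\begin{proof}
The fields $\xi_x$ and $\xi_y$ are locally nilpotent, and
$\xi_t=x\,\partial/\partial x-y\,\partial/\partial y$. So the coordinates are
complete and (A) holds. The operator $\xi_t$ is diagonalizable with kernel
$\C[t]$, so $\cO=\C[t]+\xi_t(\cO)$. This gives the first half of (B). Every unit
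is a constant multiple of a power of $x$, and so is complete.
\end{proof}

\begin{proposition}\label{typeIII}
Surfaces of types {\rm III} and {\rm IV} satisfy Conditions {\rm(A)} and
{\rm(B)}.
\end{proposition}

\begin{proof}
In type IV the functions $x,y,t$ are complete by Example \ref{quadratic}. In
type III let $\lambda^2$ be the coefficient of $t^3$ in $P$, and put
$y_1=y-\lambda t$. In the coordinates $x,y_1,t$ the equation has degree 2 in
$(x,t)$. So $t$ and $y_1$ are complete, and $\{y_1,t\}=2x$. This proves (A).

The units are constant, so only $H^2$ remains to be considered. We use Notation
\ref{leading}. Let $\partial=\dd/\dd s$ in type III and
$\partial=s\,\dd/\dd s$ in type IV. For $p,q\in R$ one has, up to a fixed sign,
$$\{pw^i,qw^j\}=(j\,q\,\partial p-i\,p\,\partial q)\,w^{i+j}.$$
Hence $\{\cO_i,\cO_j\}\subset\cO_{i+j}$, and this formula computes leading terms.

Let $n\ge2$, and take $i=1$ and $j=n-1$. In type III the choice $q=1$ gives all
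of $Rw^n$. In type IV the choice $p=s^\alpha$, $q=s^{l-\alpha}$ gives
$(n\alpha-l)s^lw^n$, and these elements span $Rw^n$. For $n=1$ we have
$\partial t=\delta$, so the brackets with $t$ give $\delta Rw$. The quotient
$Rw/\delta Rw$ is spanned by the leading term of $y$ in type III, and by the
leading terms of $x$ and $y$ in type IV.

By induction on $n$, modulo the span of all brackets the space $\cO$ is spanned
by $\C[t]$ and $y_1$ in type III, and by $\C[t]$, $x$ and $y$ in type IV. All
these functions are complete.
\end{proof}

For type II we use mutations of tori. Mutations, and the idea of covering a
variety by principal open sets obtained from them, come from the theory of
cluster algebras \cite{BFZ,Mu,GHK}.

\begin{notation}
A {\em chart} is an open set $T\subset S$ with an isomorphism
$z:T\to(\C^*)^2$ under which $\omega$ becomes an invariant form. Its monomials
are denoted by $z^n$, $n\in\Z^2$. Since $T$ is affine, $S\setminus T$ is a union
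of curves. The {\em weight} $\rho_E\in\Z^2$ of such a curve $E$ is defined by
$\ord_Ez^n=\langle n,\rho_E\rangle$. It is nonzero, since otherwise a general
point of $E$ would lie in $T$.
\end{notation}

\begin{lemma}\label{monomial}
A nonconstant monomial of a chart that is regular on $S$ is complete, and its
general fibers lie in the chart.
\end{lemma}

\begin{proof}
Let $z^n$ be regular, and let $E$ be a component of $S\setminus T$. If $z^n$
does not vanish on $E$, then the residue of $\omega$ along $E$ is a nonzero
multiple of $\dd z^n/z^n|_E$, because $\rho_E\ne0$. This residue is zero. So
$z^n$ is constant on every $E$, and its general fibers lie in $T$. On each of
them $\xi_{z^n}$ is a constant multiple of an invariant field, and Lemma
\ref{complete} applies.
\end{proof}

\begin{lemma}\label{mutation}
Let $T\ne S$ be a chart whose weights lie in an open half-plane. Order the rays
through the weights counterclockwise, and let $\rho$ be the primitive vector on
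the first ray. Put $t=z^m$, where $\langle m,\cdot\rangle=\det(\rho,\cdot)$, and
$w=z^{m'}$, where $\langle m',\rho\rangle=1$.

{\rm(1)} The function $t$ is regular, and there is a nonconstant polynomial $p$
with simple roots and $p(0)=1$ such that
$$\{t\ne0\}=\{(t,w,w')\in\C^*\times\C^2\mid ww'=p(t)\}.$$
The curves with weight on the ray of $\rho$ are the lines $\{t=c,\,w=0\}$ with
$p(c)=0$, and their weight is $\rho$. The function $t$ vanishes on all other
components of $S\setminus T$.

{\rm(2)} The set $T'=\{t\ne0,\,w'\ne0\}$ is a chart with the monomials
$z^np(t)^{-\langle n,\rho\rangle}$. The components of $\{t=0\}$ keep their
weights in this chart. The remaining components of $S\setminus T'$ have weight
$-\rho$.

{\rm(3)} If $B$ is the subalgebra of $\cO$ generated by $\cF$, then
$B[1/t]=\cO[1/t]$.
\end{lemma}

\begin{proof}
We have $\ord_Et=\det(\rho,\rho_E)\ge0$, with equality exactly when $\rho_E$ lies
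on the ray of $\rho$. So $t$ is regular. By Lemma \ref{monomial} it is complete
and defines an untwisted fibration, with $\eta$ proportional to $\dd t/t$. In a
fiber over $\C^*$ the order of $w$ is zero on the component that meets $T$ and
positive on the others. Lemma \ref{untwisted} gives (1).

The new coordinates in (2) are $t$ and $w/p(t)=1/w'$, and the form $\omega$ is
invariant in them. The statements on weights hold because $p(t)=1$ on
$\{t=0\}$, while $p(t)$ has simple zeros along the lines $\{t=c,\,w'=0\}$.

For large $l$ the functions $t^lw$ and $t^lw'$ are regular monomials of $T$ and
$T'$ respectively. They are complete by Lemma \ref{monomial}, and (3) follows
from (1).
\end{proof}

\begin{proposition}\label{typeII}
Surfaces of type {\rm II} satisfy Conditions {\rm(A)} and {\rm(B)}.
\end{proposition}

\begin{proof}
Let $T_1=\{xy\ne0\}$. Every unit is a constant multiple of a monomial, and so is
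complete. If $S=T_1$ there is nothing more to prove. Otherwise the weights of
$T_1$ lie in the closed first quadrant. Let $\rho_1,\dots,\rho_N$ be the
primitive vectors on their rays, in counterclockwise order.

Apply Lemma \ref{mutation} repeatedly. For $1\le j\le N+1$ we obtain a chart
$T_j$ whose rays, in counterclockwise order, are spanned by
$$\rho_j,\dots,\rho_N,-\rho_1,\dots,-\rho_{j-1}.$$
These vectors again lie in an open half-plane. Let $t_j,w_j,p_j$ be the data
that Lemma \ref{mutation} attaches to $T_j$. The exponent of $t_{N+1}$ in
$T_{N+1}$ is the negative of the exponent of $t_1$ in $T_1$. So part (2) of that
lemma yields
$$t_1t_{N+1}=\prod_{j=2}^Np_j(t_j)^{\det(\rho_1,\rho_j)}.$$
The exponents on the right are positive, and $p_j(0)=1$. Hence
$t_1,\dots,t_{N+1}$ generate the unit ideal of $B$. The $B$-module $\cO/B$
vanishes after inverting any $t_j$. Thus $B=\cO$, and (A) holds.

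The components of $S\setminus T_1$ are the lines $E_{j,c}=\{t_j=c,\,w_j=0\}$,
where $j\le N$ and $p_j(c)=0$. They are pairwise disjoint, because $t_j$ vanishes
on $E_{i,c}$ for $i>j$. In the Gysin sequence their classes span the kernel of
$H^2(S,\C)\to H^2(T_1,\C)$, and the target is spanned by $\omega$.

For $l\ge1$ the form $t_j^l\,\dd w_j/w_j$ is regular except for logarithmic
poles along the lines $E_{j,c}$, where its residues are $c^l$. Its differential
is a nonzero constant multiple of $t_j^l\omega$. By the residue description of
the Gysin map, the class of $t_j^l\omega$ is a nonzero multiple of
$\sum_cc^l[E_{j,c}]$. The roots $c$ are distinct and nonzero, so these sums span
the same space as the classes $[E_{j,c}]$. Since $1$ and all $t_j^l$ are
complete, (B) holds.
\end{proof}

\section{Main Theorem}\label{mainsec}

\begin{theorem}\label{main}
Let $S$ be a smooth irreducible affine surface over $\C$ with an algebraic
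volume form $\omega$. The following are equivalent.

{\rm(i)} $S$ has AVDP with respect to $\omega$.

{\rm(ii)} Two complete algebraic fields of $\omega$-divergence zero are linearly
independent at some point of $S$.

{\rm(iii)} $(S,\omega)$ is of type {\rm I, II, III} or {\rm IV}.

\noindent If these conditions fail, then $\LieAO(S)$ is commutative.
\end{theorem}

\begin{corollary}
If {\rm(ii)} holds, then $S$ has VDP, and the group generated by the flows of the
fields in $\IVF(S)$ acts $m$-transitively on $S$ for every $m$.
\end{corollary}

\begin{proof}
AVDP implies VDP by \cite{KK1}. A Hamiltonian field can take arbitrary values at
$m$ distinct points. So $\LieAO(S)$ spans every tangent space of the connected
manifold of $m$-tuples of distinct points. By the Chow--Rashevskii theorem the
group has a single orbit on this manifold.
\end{proof}

For the proof of the theorem we still have to deal with complete fields that
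are not Hamiltonian.

\begin{lemma}\label{nonexact}
Suppose that {\rm(ii)} holds and that $(S,\omega)$ is not of type {\rm I} or
{\rm II}. Then every nonzero $\xi\in\IVF(S)$ is proportional over $\C(S)$ to the
Hamiltonian field of a nonconstant complete function.
\end{lemma}

\begin{proof}
There is nothing to prove if $\iota_\xi\omega$ is exact. Take $f$ as in
Proposition \ref{kkl}. If $\xi(f)=0$, then $\xi=h\xi_f$ with a rational function
$h$. The divergence of this field is $\xi_f(h)$, so $h$ is constant on the
general fibers of $f$. By Lemma \ref{complete} the function $f$ is complete.

Otherwise we may assume that $\xi(f)=1$ or $\xi(f)=\alpha f$ with $\alpha\ne0$.
Let $W$ be the open orbit in the base, that is, $\C$ or $\C^*$ respectively, and
put $U=f^{-1}(W)$. The flow shows that all fibers of $U\to W$ are reduced and
isomorphic. Such a fibration is locally trivial in the \'etale topology (see,
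e.g., \cite{Mi}). Since $W$ is affine with trivial Picard group, the fibration is
trivial unless $W=\C^*$, the fiber is $\C^*$, and the monodromy interchanges the
two ends of the fiber. In that case it becomes trivial after the substitution
$f=s^2$.

The surfaces $\C^2$ and $\C^*\times\C$ are of type I for every algebraic volume
form. For the second one, a unit factor in the form is absorbed by the
coordinate on $\C$. So $S$ is neither of them, and hence $W=\C^*$. If the fiber
is $\C$, then $U\simeq\C^*\times\C$, so $S\ne U$. Thus $f$ has zeros and $S$ has
only constant units. Since $S$ is rational, $H^1(S,\C)=0$ and
$\iota_\xi\omega$ is exact.

Finally let the fiber be $\C^*$. Then $U$, or its double cover, is a torus with
coordinates $(s,w)$, where $f=s$ or $f=s^2$. The flow acts linearly between the
fibers. Up to a constant factor in $\omega$ we therefore have
$$\omega=s^iw^j\,\frac{\dd s}s\wedge\frac{\dd w}w,\qquad
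\xi=\alpha_1s\frac\partial{\partial s}+\beta(s)w\frac\partial{\partial w},
\qquad\alpha_1\ne0.$$
The divergence of $\xi$ is $i\alpha_1+j\beta(s)$, and it vanishes.

Suppose that $j=0$. Then $i=0$. A deck transformation interchanging the ends of
the fibers would change the sign of $\omega$, so $U$ itself is the torus. The
functions $f$ and $f^nw$ with large $n$ then show that $(S,\omega)$ is of type
II, contrary to the assumption.

Hence $j\ne0$ and $\iota_\xi\omega=(\alpha_1/j)\,\dd(s^iw^j)$. Averaging over the
covering, we see that $\iota_\xi\omega$ is the differential of a rational
function on $S$. This function is regular because its differential is. So
$\iota_\xi\omega$ is exact.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that (ii) fails. Then any two nonzero fields in $\IVF(S)$ have the form
$\xi$ and $h\xi$ with rational $h$. The divergence of $h\xi$ is $\xi(h)$, so
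$\xi(h)=0$ and the two fields commute. Hence $\LieAO(S)$ is commutative and
consists of mutually proportional fields. The Hamiltonian fields of two
algebraically independent functions are not proportional, so (i) fails. This
proves the last assertion and the implication from (i) to (ii).

Assume (ii). By Lemma \ref{nonexact} we may suppose that there are $f,g\in\cF$
with $\{f,g\}\ne0$. If the general fibers of both functions consist of affine
lines, then $\xi_f$ and $\xi_g$ are locally nilpotent, and their kernels meet in
$\C$. By Proposition \ref{bml} the surface is given by $xy=p(t)$ with nonconstant
$p$. It has only constant units, so $(S,\omega)$ is of type I.

Otherwise we may suppose that $f$ is as in Notation \ref{not.fib}. If $\pi$ is
untwisted, then $(S,\omega)$ is of type I or II by Proposition \ref{base}. If
$\pi$ is twisted, then it is of type III or IV by Propositions \ref{base},
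\ref{conic} and \ref{bound}. Thus (ii) implies (iii).

Finally, (iii) implies (i) by Theorem \ref{criterion} and Propositions
\ref{typeI}, \ref{typeIII} and \ref{typeII}. \hfill$\square$

\section{Surfaces $p(x)+q(y)+xyz=1$ and other examples}\label{examples}

\begin{example}\label{ex.pq}
Let $p(0)=q(0)=0$, and let $1-p$ and $1-q$ have simple roots. The surface
$p(x)+q(y)+xyz=1$ is of type II, so it has AVDP. This statement appears in
\cite[Section 7]{KK2}. The argument in the arXiv version of that paper uses the
completeness of the coordinate $z$. This holds when $p$ and $q$ have degree at
most 2, but not in general: on $x^3+y^3+xyz=1$ the general fiber of $z$ has
genus one. Proposition \ref{typeII} covers all degrees.
\end{example}

\begin{example}
Let $S$ be the complement in $\PP^2$ of the nodal cubic $F=XYZ-X^3-Y^3=0$. In the
affine chart $Y=1$ its volume form is
$$\frac{\dd X\wedge\dd Z}F=\frac{\dd X}X\wedge\frac{\dd F}F.$$
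The regular functions $X^2Y/F$ and $XY^2/F$ show that $S$ is of type II. So it
has AVDP.
\end{example}

\begin{example}
Let $S\subset\C^3$ be a smooth irreducible surface of the form
$$xyz+q_1(x)+q_2(y)+q_3(z)=0,\qquad\deg q_i\le2.$$
Its coordinates are complete by Example \ref{quadratic}, so $S$ has AVDP. When
all three degrees equal 2 these are the Markov-type surfaces studied in
\cite{An}.
\end{example}

\begin{example}
The Milnor fiber $x^2-ty^2+t^{n-1}=1$ of the singularity $D_n$, $n\ge4$, has AVDP
if and only if $n=4$. For $n=4$ it is of type III. For $n\ge5$ every
divergence-free algebraic field is Hamiltonian, since $H^1(S,\C)=0$, and
Proposition \ref{bound} gives $\LieAO(S)=\C[t]\,\xi_t$.
\end{example}

\end{document}
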